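\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{A short elementary proof that one of\\
$\zeta(5),\zeta(7),\ldots,\zeta(21)$ is irrational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\pf}{\noindent\textbf{Proof}\\}
\newcommand{\fin}{\hfill$\square$\par\medskip}

\begin{document}
\maketitle

\section{Introduction}

In [R], Rivoal obtained the following result by writing a series as a
complex integral and applying the saddle point method. We give a proof
that uses no complex analysis and whose numerical inequalities can all be
checked by hand.

\begin{theo}
At least one of the nine numbers $\zeta(5),\zeta(7),\ldots,\zeta(21)$ is
irrational.
\end{theo}

Stronger statements are known, with harder proofs. Zudilin [Z1] shortened
the list to end at $\zeta(11)$, and Krattenthaler and Rivoal [KR] reached
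$\zeta(19)$ by another route; both add finer arithmetic to the saddle point
method. The recent proofs that $\zeta(5)$ is irrational, by Fauzan [F] and
Davidson [D], require arithmetic and analytic estimates for determinants of
growing order. Closest in its means to the present note is Zudilin's
elementary proof [Z2]. It compares the asymptotics of two series and gives
the weaker statement with $25$ in place of $21$. Here one series suffices,
and its asymptotic behaviour is never determined.

Let $d_m=\operatorname{lcm}(1,\ldots,m)$. For an integer $n\ge1$, put
$D=d_{2n}$, $\delta=d_{3n}/d_{2n}$ and
\begin{gather*}
F(t)=\frac{\delta}{(3n)!}\prod_{i=n+2}^{4n+1}(t-i),\qquad
G(t)=\frac{\delta}{(3n)!}\prod_{i=n+2}^{4n+1}(t+i),\\
H(t)=\frac{(2n)!}{\prod_{i=-n}^{n}(t+i)}\,.
\end{gather*}
Our series is
$$
S_n=\frac12\sum_{k=n+2}^{\infty}R_n''(k),\qquad
R_n(t)=t\,\bigl(t^2-(n+1)^2\bigr)^2F(t)^3G(t)^3H(t)^{20}.
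$$

\noindent$\bullet$ Lemmas 1 and 2 show that, once the omitted term $k=n+1$
is restored, the series is a linear form in
$1,\zeta(5),\zeta(7),\ldots,\zeta(21)$ with denominator $D^{22}$. This part
follows the usual pattern. The symmetry that removes the even zeta values
comes from [BR], and the second derivative that removes $\zeta(3)$ comes
from [R].\medskip

\noindent$\bullet$ Lemma 3 replaces the saddle point method as the source
of non-vanishing. The zero of $R_n$ at $n+1$ is only double, so the omitted
term is an explicit non-zero product. When $2n+1$ is prime, it divides the
denominator of this term but does not divide $D$. The idea of adjusting a
numerator so that an auxiliary prime forces non-vanishing is taken from Lai
and Sprang [LS]; see also [KT]. The double zero reduces it to the inspection
of a single term.\medskip

\noindent$\bullet$ Lemmas 4 and 5 bound $S_n$ term by term. This is enough
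because $F$ and $G$ have $3n$ factors, where the proportions of [R] would
give them $2n$. Products of unequal lengths were already used in [Z1]; here
their whole arithmetic cost is the factor $\delta$.\medskip

We take for granted only Legendre's and Stirling's formulas for $m!$, and
the prime number theorem in the form $d_m=e^{m+o(m)}$.

\section{Auxiliary results}

The rational function $R_n$ is odd, since $FG$ and $H^2$ are even, and its
degree is $-22n-15$. It therefore has a partial fraction expansion
\begin{equation}\label{pf}
R_n(t)=\sum_{l=1}^{20}\sum_{j=-n}^{n}\frac{c_{l,j}}{(t+j)^l}\,.
\end{equation}
For $1\le l\le20$ set $P_l=\binom{l+1}{2}\sum_{j=-n}^nc_{l,j}$, and set
$$
P_0=-\sum_{l=1}^{20}\sum_{j=-n}^{n}\sum_{h=1}^{n+j}
\binom{l+1}{2}\frac{c_{l,j}}{h^{l+2}}\,.
$$

\begin{lem}
We have
$$
S_n+\tfrac12R_n''(n+1)=P_0+P_3\zeta(5)+P_5\zeta(7)+\cdots+P_{19}\zeta(21).
$$
\end{lem}

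\pf
Differentiating \eqref{pf} twice and summing over $k\ge n+1$, we find that
the left side equals
$$
\sum_{l=1}^{20}\sum_{j=-n}^n\binom{l+1}{2}c_{l,j}
\sum_{h>n+j}\frac1{h^{l+2}}=P_0+\sum_{l=1}^{20}P_l\,\zeta(l+2).
$$
As $R_n$ is odd, the uniqueness of \eqref{pf} gives
$c_{l,-j}=(-1)^{l+1}c_{l,j}$, so $P_l=0$ for $l=2,4,\ldots,20$. Finally
$P_1=\lim_{t\to\infty}tR_n(t)=0$.\fin

\begin{lem}
The numbers $D^{22}P_0,D^{22}P_1,\ldots,D^{22}P_{20}$ are integers.
\end{lem}

\pf
Fix $j$ with $|j|\le n$ and substitute $t=-j+Dx$. Every non-zero integer of
absolute value at most $2n$ divides $D$, so
$$
Dx\,H(-j+Dx)=\pm\binom{2n}{n+j}
\prod_{\substack{|i|\le n\\ i\ne j}}
\Bigl(1+\frac{D}{i-j}\,x\Bigr)^{-1}\in\mathbb Z[[x]].
$$

Each of $F(-j+Dx)$ and $G(-j+Dx)$ has the form
$\frac{\delta}{(3n)!}\prod_{b\in B}(b+Dx)$, where $B$ is a set of $3n$
consecutive integers. Let $\ell$ be a prime, $v_\ell$ the corresponding
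valuation, and $r=v_\ell(D)$. Both coefficients of $b+Dx$ have valuation at
least $\min(r,v_\ell(b))$. Hence all coefficients of $\prod_{b\in B}(b+Dx)$
have valuation at least
$$
\sum_{i=1}^{r}\#\{b\in B:\ell^i\mid b\}
\ge\sum_{i=1}^{r}\Bigl\lfloor\frac{3n}{\ell^i}\Bigr\rfloor
=v_\ell\bigl((3n)!\bigr)-v_\ell(\delta).
$$
For the last equality, note that the non-zero terms with $i>r$ in
Legendre's formula are those with $2n<\ell^i\le3n$; there are
$v_\ell(\delta)$ of them and each equals $1$. Thus $F(-j+Dx)$ and
$G(-j+Dx)$ belong to $\mathbb Z[x]$.

It follows that $(Dx)^{20}R_n(-j+Dx)\in\mathbb Z[[x]]$. By \eqref{pf}, the
coefficient of $x^{20-l}$ in this series is $D^{20-l}c_{l,j}$, which is
therefore an integer. Since $(D/h)^{l+2}$ is an integer for $1\le h\le2n$,
the lemma follows.\fin

\begin{lem}
If $p=2n+1$ is prime, then $\frac12R_n''(n+1)=A_n/p^{14}$, where $A_n$ is
an integer not divisible by $p$.
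\end{lem}

\pf
We have $F(n+1)=\pm\delta$, $G(n+1)=\delta\binom{5n+2}{3n}$ and
$H(n+1)=1/p$. Consequently
$$
\frac12R_n''(n+1)=\lim_{t\to n+1}\frac{R_n(t)}{(t-n-1)^2}
=\pm\frac{4(n+1)^3\,\delta^6}{p^{20}}\binom{5n+2}{3n}^3.
$$
The prime $p$ does not divide $4(n+1)$. It divides each of $\delta$,
$(3n)!$ and $(2n+2)!$ exactly once, and $(5n+2)!$ exactly twice. So it does
not divide the binomial coefficient, and the valuation of the whole
expression is $6-20$.\fin

\section{Proof of Theorem 1}

We shall compare the terms of $S_n$ with the numbers
$$
u_k=\binom{k-n}{3n}^3\binom{k+4n}{3n}^3\binom{k+n}{2n}^{-20}
\qquad(k\ge4n).
$$

\begin{lem}
For every integer $k\ge4n$ we have $u_k\le e^n\,u_{4n}$.
\end{lem}

\pf
For $k>4n$ we have $u_k/u_{k-1}=\rho(k/n)$, where
$$
\rho(x)=\Bigl(\frac{x+4}{x-4}\Bigr)^3\Bigl(\frac{x-1}{x+1}\Bigr)^{23}.
$$
For $x>a>0$, the function
$x\log\frac{x+a}{x-a}=2a\bigl(1+\frac{a^2}{3x^2}+\frac{a^4}{5x^4}+\cdots\bigr)$
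decreases with $x$ and exceeds $2a$. Taking $a=4$ and $a=1$, we get
$$
x\log\rho(x)\le13\log25-46<0\qquad\text{for }x\ge\tfrac{13}{3},
$$
because $\log 25<3.5$. The maximum of $u_k$ is therefore attained at some
$k=4n+m$ with $0\le m\le n/3$.

On $4<x\le\frac{13}3$ the function $(x-4)^3\rho(x)$ is increasing, so it is
at most $3^{-3}\rho(\frac{13}3)<3^{-3}$. Hence $\rho(4+i/n)\le(n/(3i))^3$
for $1\le i\le m$, and
$$
\frac{u_{4n+m}}{u_{4n}}\le\Bigl(\frac{(n/3)^m}{m!}\Bigr)^3
\le\bigl(e^{n/3}\bigr)^3=e^n,
$$
as claimed.\fin

\begin{lem}
We have $\displaystyle\limsup_{n\to\infty}|d_{2n}^{22}S_n|^{1/n}<1$.
\end{lem}

\pf
The function $R_n$ has triple zeros at $n+2,\ldots,4n+1$, so only the
integers $k\ge4n+2$ contribute to $S_n$. Fix such a $k$.

Up to a positive constant, $R_n(t)$ is a product of $M=58n+25$ factors
$(t-a_i)^{\varepsilon_i}$ with $\varepsilon_i=\pm1$ and $k-a_i\ge1$. Thus
$R_n(k)>0$, and logarithmic differentiation gives
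$$
\frac{|R_n''(k)|}{R_n(k)}
=\biggl|\Bigl(\sum_{i=1}^M\frac{\varepsilon_i}{k-a_i}\Bigr)^2
-\sum_{i=1}^M\frac{\varepsilon_i}{(k-a_i)^2}\biggr|\le2M^2.
$$
Moreover $1/H(k)=(k-n)\binom{k+n}{2n}$ and
$$
F(k)G(k)\le\frac{\delta^2}{(3n)!^2}\prod_{i=n+1}^{4n}(k^2-i^2)
\le\delta^2\binom{k-n}{3n}\binom{k+4n}{3n}.
$$
As $k-n\ge 3k/4\ge\sqrt k$, we obtain
$R_n(k)\le\delta^6u_k\,k^5(k-n)^{-20}\le\delta^6u_k\,k^{-5}$. Summing over
$k$ and using Lemma 4,
$$
|S_n|\le M^2\delta^6e^nu_{4n}
=M^2\delta^6e^n\binom{8n}{3n}^3\binom{5n}{2n}^{-20}.
$$

By Stirling's formula, the $n$-th roots of the last two binomial
coefficients tend respectively to
$$
\alpha=\frac{8^8}{3^3\,5^5}<200\qquad\text{and}\qquad
\beta=\frac{5^5}{2^2\,3^3}>28.9\,.
$$
By the prime number theorem, $d_{2n}^{22}\delta^6=e^{50n+o(n)}$. Since
$e^5<150$ and $\beta^2>825=5.5\times150$, the upper limit in the lemma is
at most
$$
e\,\alpha^3\Bigl(\frac{e^5}{\beta^2}\Bigr)^{10}
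<\frac{3\cdot200^3}{5.5^{10}}<\frac{3\cdot200^3}{30^5}=\frac{80}{81}\,,
$$
which is less than $1$.\fin

\noindent\textbf{Proof of Theorem 1}\\
Suppose that $\zeta(5),\zeta(7),\ldots,\zeta(21)$ are all rational, with
common denominator $q$. Let $p=2n+1$ be an odd prime larger than $q$. By
Lemmas 1 and~2, the number
$B_n=q\,d_{2n}^{22}\bigl(S_n+\frac12R_n''(n+1)\bigr)$ is an integer. By
Lemma 3,
$$
q\,p^{14}d_{2n}^{22}\,S_n=p^{14}B_n-q\,d_{2n}^{22}A_n .
$$
The prime $p$ divides none of $q$, $d_{2n}$ and $A_n$, so the right side is
a non-zero integer. By Lemma 5, the left side tends to $0$ as $p$ tends to
infinity through the primes. This is a contradiction.\fin

\bigskip
\centerline{\textbf{References}}
\medskip

\noindent [BR] K. Ball and T. Rivoal, \textit{Irrationalit\'e d'une
infinit\'e de valeurs de la fonction z\^eta aux entiers impairs}, Invent.
Math. \textbf{146}, 193--207 (2001).\medskip

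\noindent [D] M. Davidson, \textit{The irrationality of $\zeta(5)$ and
finite windows of odd zeta values}, arXiv:2612.06858 (2026).\medskip

\noindent [F] A. Fauzan, \textit{$\zeta(5)$ is irrational}, preprint,
doi:10.5281/zenodo.22826419 (2026).\medskip

\noindent [KR] C. Krattenthaler and T. Rivoal, \textit{Hyperg\'eom\'etrie
et fonction z\^eta de Riemann}, Mem. Amer. Math. Soc. \textbf{186}, no. 875
(2007).\medskip

\noindent [KT] V. Kumar and R. Tosi, \textit{Irrationality of values of
$L$-functions for real Dirichlet characters}, arXiv:2610.41458
(2026).\medskip

\noindent [LS] L. Lai and J. Sprang, \textit{Many $p$-adic odd zeta values
are irrational}, arXiv:2306.10393 (2023).\medskip

\noindent [R] T. Rivoal, \textit{Irrationalit\'e d'au moins un des neuf
nombres $\zeta(5)$, $\zeta(7)$, \ldots, $\zeta(21)$}, Acta Arith.
\textbf{103}, 157--167 (2002).\medskip

\noindent [Z1] W. Zudilin, \textit{Arithmetic of linear forms involving odd
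zeta values}, J. Th\'eor. Nombres Bordeaux \textbf{16}, 251--291
(2004).\medskip

\noindent [Z2] W. Zudilin, \textit{One of the odd zeta values from
$\zeta(5)$ to $\zeta(25)$ is irrational. By elementary means}, SIGMA
\textbf{14}, 028, 8 pages (2018).

\end{document}
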